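\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[A fundamental class for mapping cones]{A short proof of the index theorem with values in the $K$-theory of mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A fundamental class with coefficients in a mapping cone $C_\phi$ is attached to each ${\rm spin^c}$-manifold with boundary. It is used to give short proofs of Deeley's isomorphism from geometric $K$-homology with coefficients in $\phi$ to $KK(C(X),C_\phi)$ and of his index theorem. The isomorphism reduces to Poincar\'e duality on a closed manifold. The analytic and topological indices of a cycle are the two ends of one explicit homotopy.
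\end{abstract}
\maketitle

\section{Introduction}
In the geometric $K$-homology of Baum and Douglas \cite{BD}, an index theorem says that two maps on a group of cycles agree. Deeley \cite{Dee1} introduced such a group, $K_*(X;\phi)$, for a finite CW-complex $X$ and a unital $*$-homomorphism $\phi:B_1\to B_2$ with mapping cone $C_\phi$. Its cycles are manifolds carrying a $B_2$-bundle which is induced from a $B_1$-bundle along the boundary. We give a new proof of the main results of his paper \cite{Dee2}, namely:
\begin{enumerate}
\item neat embeddings into half-spaces define an isomorphism $\lambda:K_*(X;\phi)\to KK^{*+1}(C(X),C_\phi)$, and with it a topological index (Theorem \ref{iso});
\item if $\phi_*:K_*(B_1)\to K_*(B_2)$ is injective, the higher Atiyah-Patodi-Singer index defines an analytic index $K_*(X;\phi)\to K_{*+1}(C_\phi)$, which is an isomorphism when $X$ is a point;
\item under the same hypothesis the two indices are equal (see Theorem \ref{index} for this and for (2)).
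\end{enumerate}

In \cite{Dee2}, Item (1) rests on a six-term exact sequence for the geometric groups from \cite{Dee1}, on the Baum-Douglas isomorphism with coefficients in $B_1$ and in $B_2$, and on the Five Lemma. Item (2) requires noncommutative spectral flow, a gluing formula, and a long analysis of the higher Atiyah-Patodi-Singer index under vector bundle modification. Item (3) is then reduced to closed manifolds by the exact sequence.

None of these tools is used here. We work instead with the $*$-homomorphism $\kappa(h\otimes a)=h(x+t)\,a$, where $x$ is the coordinate on a cylinder attached to the boundary and $t$ is the coordinate of the cone. It produces a class $[W]_\phi$ which expresses $\lambda$ without an embedding. To invert $\lambda$, the only bordisms needed are products $W\times[0,1]$. For the index theorem, we deform $h(x+t)$ to $h(t)$ while keeping the operator fixed. This proves (3) for each individual cycle, so the invariance properties in (2) need no separate proof.

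The closest earlier work is that of Kubota \cite{Kub}. For a homomorphism of groups he builds a ``relative Mishchenko line bundle'' from a function of the sum of the cylinder and cone coordinates. The map $\kappa$ is a version of that construction which applies to every $\phi$ and every $K$-theory class. Deeley and Goffeng \cite{DG} extended the analytic index to non-injective $\phi_*$ by adding a boundary term, which we do not consider. Kubota identifies their index with his own for Mishchenko bundles, and Proposition \ref{homotopy} should be compared with that result. The plan of inverting $\lambda$ by retracting from a closed manifold and pushing cycles forward is taken from the absolute case \cite{BOOSW}; see also \cite{Jak}. Lemma \ref{local} is the resolvent argument of \cite{BJ}, and comparing operators which agree outside a compact set is familiar from relative index theory \cite{Bun}.

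The prerequisites are the formal properties of $KK$-theory \cite{Kas} and four classical facts about the Dirac class $[O]\in KK^n(C_0(O),\C)$ of a ${\rm spin^c}$ $n$-manifold $O$ without boundary. Manifolds need not be compact unless we say so.
\begin{enumerate}
\item[(D1)] The class $[O]$ restricts to $[U]$ on an open subset $U$, and changes sign when the ${\rm spin^c}$-structure is reversed. Also $[O\times O']=[O]\times[O']$, and $[\R^n]$ is inverse to the Bott element \cite[Chapters 10 and 11]{HR}.
\item[(D2)] If $Z$ is a ${\rm spin^c}$-manifold with boundary, then $[\partial Z]$ is in the image of the boundary map, and so vanishes in $KK^*(C_0(Z),\C)$ \cite[Section 11.2]{HR}.
\item[(D3)] If $V\to O$ is a ${\rm spin^c}$-vector bundle of even rank with Thom element $\tau\in KK(C_0(O),C_0(V))$, then $\tau\otimes[V]=[O]$ \cite[Section 2]{CS}.
\item[(D4)] Let $M$ be a closed even-dimensional ${\rm spin^c}$-manifold and $\Delta:C(M)\otimes C(M)\to C(M)$ the multiplication. For every separable $C^*$-algebra $B$, the map $\zeta\mapsto\zeta\otimes_{C(M)}\Delta^*[M]$ is an isomorphism $K_0(C(M)\otimes B)\to KK(C(M),B)$ \cite[Section 4]{Kas}.
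\end{enumerate}
The standard analysis needed to define the analytic index is recalled in Section \ref{ana}.

Kasparov products are written from left to right, and identity factors are omitted. We put $W^\circ=W\setminus\partial W$ and $H^m=\R^{m-1}\times[0,\infty)$. It is convenient to suspend with $S=C_0(1,2)$, whose elements are extended by zero to $\R$. Every extension by zero from an open subset is called $\theta$.

We may take $B_1$ and $B_2$ to be separable. Indeed, both groups in (1) are direct limits over the restrictions of $\phi$ to separable unital subalgebras, and all our maps are natural for such restrictions. The bundles and operators of Section \ref{ana} also come from such a restriction, since they involve only countably many elements of $B_1$ and $B_2$.

\section{Review of the cycles and the embedding map}
This section recalls the definitions of \cite{Dee1,Dee2}. For a closed subspace $Y_0$ of a locally compact space $Y$, let
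$$\cA(Y,Y_0)=\{a=(a_2,a_1)\in C_0(Y,B_2)\oplus C_0(Y_0,B_1)\;:\;a_2|_{Y_0}=\phi\circ a_1\}.$$
This algebra is called $C_0(Y,Y_0;\phi)$ in \cite{Dee2}. For a manifold we abbreviate $\cA(W,\partial W)$ to $\cA(W)$. Thus $C_\phi=\cA(H^1)$, where the coordinate is called $t$, and $\cA(H^m)=C_0(\R^{m-1})\otimes C_\phi$. Let $r:S\otimes B_2\to C_\phi$ be the inclusion.

Let $\pi:V\to W$ be a ${\rm spin^c}$-vector bundle of even rank over a compact manifold, with Thom class $\beta_V\in K_0(C_0(V))$. Multiplication $\iota:C_0(V)\otimes\cA(W)\to\cA(V)$, $b\otimes a\mapsto b\,(a\circ\pi)$, gives the class
$$\tau_V=\beta_V\otimes_{C_0(V)}[\iota]\in KK(\cA(W),\cA(V)).$$
Suppose that $i:W\to W'$ is a neat embedding of ${\rm spin^c}$-manifolds, of even codimension, with $W$ compact. Its normal bundle $V$ inherits a ${\rm spin^c}$-structure and is identified with an open tubular neighbourhood in $W'$ (see \cite[Section 4.6]{Hir}). The push-forward is $[i!]=\tau_V\otimes[\theta]$.

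\begin{define}
A \emph{cycle} $(W,\xi,f)$ consists of a compact ${\rm spin^c}$-manifold with boundary $W$, a class $\xi\in K_0(\cA(W))$ and a continuous map $f:W\to X$. Cycles are added by disjoint union and graded by the parity of the dimension. The opposite of a cycle has the reversed ${\rm spin^c}$-structure. The group $K_*(X;\phi)$ is the quotient by the equivalence relation with the following generators.
\begin{enumerate}
\item \emph{Bordism.} Let $Z$ be a compact ${\rm spin^c}$-manifold and $W\subseteq\partial Z$ a regular domain, that is, a compact codimension zero submanifold with boundary. Given $\eta\in K_0(\cA(Z,\partial Z\setminus W^\circ))$ and $g:Z\to X$, the cycle $(W,\eta|_W,g|_W)$ is called a boundary. Two cycles are bordant if the union of one with the opposite of the other is a boundary.
\item \emph{Vector bundle modification.} For $V$ as above, let $\pi:W^V\to W$ be the sphere bundle of $V\oplus\R$, which contains $V$ as an open subset. Then
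$$(W,\xi,f)\sim(W^V,\ \xi\otimes\tau_V\otimes[\theta],\ f\circ\pi).$$
The class on the right is $\pi^*\xi$ times the Bott element $\theta_*\beta_V$.
\end{enumerate}
\end{define}

Given $\xi\in K_0(\cA(Y,Y_0))$ and $f:Y\to X$, let $[[\xi]]_f\in KK(C(X),\cA(Y,Y_0))$ be the product of $\xi$ with the $*$-homomorphism
$$C(X)\otimes\cA(Y,Y_0)\to\cA(Y,Y_0),\qquad b\otimes a\mapsto(b\circ f)\,a.$$
For a cycle, this is the class $[f]\otimes[[\xi]]$ of \cite{Dee2}. Multiplication by functions on $X$ commutes with restriction, with $\theta$ and with $\iota$. Hence
\begin{equation}\label{linear}
[[\xi\otimes\gamma]]_{f'}=[[\xi]]_f\otimes\gamma
\end{equation}
when $\gamma$ is a restriction, an extension by zero or $\tau_V$, and $f'$ is respectively the restriction, an extension or the pull-back of $f$.

\begin{define}
Let $(W,\xi,f)$ be a cycle of parity $n$ and $i:W\to H^m$ a neat embedding with $m\equiv n$ mod $2$. Set
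$$\lambda(W,\xi,f)=[[\xi]]_f\otimes[i!]\in KK(C(X),\cA(H^m))\cong KK^{n+1}(C(X),C_\phi),$$
where the identification is Bott periodicity. The \emph{topological index} is obtained by collapsing $X$ to a point: $\ind_{top}(W,\xi,f)=\xi\otimes[i!]\in K_{n+1}(C_\phi)$.
\end{define}

Under this identification, the map $r_*:K_n(B_2)\to K_{n+1}(C_\phi)$ is extension by zero from $O=(H^m)^\circ\cong\R^m$. That is,
\begin{equation}\label{rstar}
r_*(z\otimes[O])=\theta_*z\qquad\text{for }z\in K_0(C_0(O)\otimes B_2).
\end{equation}

\section{The topological index via a fundamental class}
Attach a cylinder to a pair $(Y,Y_0)$ by setting
$$\hat Y=\{(y,x)\in Y\times[0,\infty)\;:\;x=0\text{ or }y\in Y_0\}.$$
Define a $*$-homomorphism
$$\kappa_Y:S\otimes\cA(Y,Y_0)\to C_0(\hat Y)\otimes C_\phi,\qquad \kappa_Y(h\otimes a)(y,x,t)=h(x+t)\,a_2(y).$$
Its $B_1$-component at $t=0$ is $h(x)a_1(y)$. This makes sense because $h(x)\neq0$ forces $y\in Y_0$. The formula shows that $\kappa$ commutes with restriction to closed subpairs and with extension by zero.

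The complement of $Y\setminus Y_0$ in $\hat Y$ is $Y_0\times[0,\infty)$, whose $C_0$-algebra is contractible. So restriction is an isomorphism
\begin{equation}\label{interior}
KK^*(C_0(\hat Y),\C)\cong KK^*(C_0(Y\setminus Y_0),\C).
\end{equation}
If $W$ is a ${\rm spin^c}$-manifold and $Y_0=\partial W$, a collar makes $\hat W$ a ${\rm spin^c}$-manifold without boundary. Its class $[\hat W]$ corresponds to $[W^\circ]$ under \eqref{interior}, so it does not depend on the collar.

\begin{define}
The \emph{fundamental class} of a ${\rm spin^c}$ $n$-manifold with boundary $W$ is
$$[W]_\phi=[\kappa_W]\otimes_{C_0(\hat W)}[\hat W]\in KK^n(S\otimes\cA(W),C_\phi).$$
\end{define}

\begin{prop}\label{fund}
The fundamental class has the following properties.
\begin{enumerate}
\item If $U\subseteq W$ is open, then $[\theta]\otimes[W]_\phi=[U]_\phi$.
\item If $O$ has no boundary, then $[O\times W]_\phi=[O]\times[W]_\phi$. Also $[pt]_\phi=[r]$.
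\item If $W$ is compact and $V\to W$ is ${\rm spin^c}$ of even rank, then $\tau_V\otimes[V]_\phi=[W]_\phi$.
\item If $W\subseteq\partial Z$ is a regular domain and ${\rm res}:\cA(Z,\partial Z\setminus W^\circ)\to\cA(W)$ is the restriction, then $[{\rm res}]\otimes[W]_\phi=0$.
\item The class $[H^m]_\phi$ is invertible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The map $\kappa$ commutes with $\theta$, and $[\hat W]$ restricts to $[\hat U]$ by (D1) and \eqref{interior}.

(2) We have $\kappa_{O\times W}={\rm id}\otimes\kappa_W$ and $\kappa_{pt}=r$. Apply (D1).

(3) Let $\hat\tau$ be the Thom element of $\hat V\to\hat W$, the pull-back of $V$. Both $\tau_V\otimes[\kappa_V]$ and $[\kappa_W]\otimes\hat\tau$ are the product of $\beta_V$ with the $*$-homomorphism
$$C_0(V)\otimes S\otimes\cA(W)\to C_0(\hat V)\otimes C_\phi,\qquad b\otimes h\otimes a\mapsto b(v)\,h(x+t)\,a(\pi v).$$
Multiply by $[\hat V]$ and apply (D3).

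(4) Put $Y_0=\partial Z\setminus W^\circ$ and form $\hat Z$ from the pair $(Z,Y_0)$. It contains $\hat W$ as a closed subset. Since $\kappa$ commutes with restriction, it suffices to show that $[\hat W]$ vanishes in $KK^*(C_0(\hat Z),\C)$. By \eqref{interior}, this means that $[W^\circ]$ vanishes in $KK^*(C_0(Z\setminus Y_0),\C)$. That is (D2), because $W^\circ=\partial(Z\setminus Y_0)$.

(5) By (2) and (D1) we may take $m=1$. Then $\hat H^1$ is the line $\{(y,x)\in[0,\infty)^2: xy=0\}$. For $s\in[0,1]$ put
$$\kappa_s(h\otimes a)(y,x,t)=h(x+st)\,a_2\big(sy+(1-s)t\big),$$
with $B_1$-component $h(x)a_1$. If $a_2$ is supported in $[0,R]$, this function of $(s,y,x,t)$ has compact support. Indeed, where it is nonzero we have $x\le2$ and $t\le R+2$; and if $y>0$, then $x=0$, so $st\geq1$ and $y\le R/s\le Rt$. Such elements $a$ are dense, so $\kappa_s$ is a homotopy of $*$-homomorphisms. It joins $\kappa_1=\kappa_{H^1}$ to $\kappa_0=\theta\otimes{\rm id}_{C_\phi}$, where $\theta$ is extension by zero from the arc $J=\{1<x<2\}$. Hence $[H^1]_\phi=[J]\times1_{C_\phi}$, which is invertible by (D1).
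\end{proof}

By (5), the product with $[H^m]_\phi$ is an isomorphism
$$\Psi:KK^{n+1}(C(X),C_\phi)\cong KK(C(X),\cA(H^m))\longrightarrow KK^n(S\otimes C(X),C_\phi).$$
By (2), it does not depend on $m\equiv n$. Properties (1) and (3) give $[i!]\otimes[H^m]_\phi=[W]_\phi$, and so
\begin{equation}\label{formula}
\Psi\big(\lambda(W,\xi,f)\big)=[[\xi]]_f\otimes[W]_\phi .
\end{equation}
Similarly, (1), (2) and \eqref{rstar} give
\begin{equation}\label{psir}
\Psi(r_*z)=z\otimes[r]\qquad\text{for }z\in K_n(B_2).
\end{equation}

\begin{cor}\label{welldef}
The class $\lambda(W,\xi,f)$ is independent of the embedding and of the tubular neighbourhood. It defines a homomorphism on $K_*(X;\phi)$, natural in $X$.
\end{cor}
\begin{proof}
The right side of \eqref{formula} involves no choices. It is natural in $X$, is additive, and changes sign on passing to the opposite cycle. By \eqref{linear} and Proposition \ref{fund}, it is unchanged by vector bundle modification (use (1) and (3)) and vanishes on boundaries (use (4)).
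\end{proof}

Two geometric lemmas are needed to invert $\lambda$. The first says that a cycle can be cut down to a neighbourhood of the support of its $K$-theory class.

\begin{lemma}\label{shrink}
Let $W$ be a compact ${\rm spin^c}$-manifold and $W_0\subseteq W$ a compact codimension zero submanifold with smooth boundary, which may meet $\partial W$. Let $U\subseteq W_0$ be open in $W$, let $\zeta\in K_0(\cA(U))$, and let $f,f':W\to X$ be homotopic. Then $(W,\theta_*\zeta,f)$ is bordant to $(W_0,\theta_*\zeta,f'|_{W_0})$. In particular (take $U=W$), the functor $K_*(\,\cdot\,;\phi)$ is homotopy invariant.
\end{lemma}
\begin{proof}
The closed set $Y_0=W\setminus W_0^\circ$ contains $\partial W$ and meets $U$ exactly in the boundary of the manifold $U$. So $\zeta$ extends by zero to $\eta\in K_0(\cA(W,Y_0))$. Let $Z$ be $W\times[0,1]$ with its corners straightened, and take the regular domain $W\times\{0\}\sqcup W_0\times\{1\}$. The complement of its interior in $\partial Z$ is $\partial W\times[0,1]\cup Y_0\times\{1\}$, which the projection $Z\to W$ maps into $Y_0$. The pull-back of $\eta$ and the homotopy $Z\to X$ therefore form the required bordism.
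\end{proof}

\begin{lemma}\label{push}
Let $i:W\to W'$ be a neat embedding of compact ${\rm spin^c}$-manifolds, of even codimension. For $\xi\in K_0(\cA(W))$ and $g:W'\to X$,
$$(W,\xi,g\circ i)\sim(W',\xi\otimes[i!],g).$$
\end{lemma}
\begin{proof}
The normal bundle $V$ is open in both $W'$ and $W^V$, with the same ${\rm spin^c}$-structure. By continuity of $K$-theory, $\xi\otimes\tau_V=\theta_*\zeta$ for some $\zeta\in K_0(\cA(U))$, where $U\subseteq V$ is an open disc bundle. Rescale the metric so that $U$ has radius $1$.

Choose a smooth function $\delta$ on $\hat W$ with regular value $0$ and $W=\{\delta\geq0\}$. Choose a smooth unbounded function $\psi$ on $\R$ which vanishes on $(-\infty,1]$ and has $\psi'>0$ on $(1,\infty)$. Then $0$ is a regular value of $\delta(\pi v)-\psi(|v|^2)$ on $\hat V$: use the radial derivative where $|v|>1$, and $d\delta$ where $|v|\le1$. So $W_0=\{v:\psi(|v|^2)\le\delta(\pi v)\}$ is a compact manifold with smooth boundary, and $U\subseteq W_0\subseteq V$.

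Scaling the fibres gives a homotopy between $g$ and $g i\pi$ on $W_0$. One vector bundle modification and three applications of Lemma \ref{shrink} now give
$$(W,\xi,gi)\sim(W^V,\theta_*\zeta,gi\pi)\sim(W_0,\theta_*\zeta,gi\pi)\sim(W_0,\theta_*\zeta,g)\sim(W',\theta_*\zeta,g).$$
The last cycle is $(W',\xi\otimes[i!],g)$.
\end{proof}

\begin{theorem}\label{iso}
For every finite CW-complex $X$, the homomorphism $\lambda:K_*(X;\phi)\to KK^{*+1}(C(X),C_\phi)$ is bijective. In particular, $\ind_{top}$ is well defined on $K_*(X;\phi)$, and is an isomorphism when $X$ is a point.
\end{theorem}
\begin{proof}
The complex $X$ is homotopy equivalent to a compact codimension zero submanifold of some $\R^{2l}$. The double $M$ of this submanifold is a closed even-dimensional ${\rm spin^c}$-manifold which retracts onto it. By naturality and homotopy invariance, $\lambda$ for $X$ is a retract of $\lambda$ for $M$. So we may assume that $X=M$.

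Identify $H^m$ with the complement of a boundary point in the closed disc $\mathbb D^m$, and define
$$\sigma_m:K_0(\cA(M\times H^m))\to K_m(M;\phi),\qquad\sigma_m(\zeta)=(M\times\mathbb D^m,\theta_*\zeta,\pr_M).$$
By \eqref{formula}, \eqref{linear} and Proposition \ref{fund}(1) and (2),
$$\Psi\lambda\sigma_m(\zeta)=[[\zeta]]_{\pr_M}\otimes\big([M]\times[H^m]_\phi\big)=\Psi\big(\zeta\otimes_{C(M)}\Delta^*[M]\big).$$
Thus $\lambda\sigma_m$ is the isomorphism (D4) for $B=\cA(H^m)$, and $\lambda$ is onto.

Now let $(W,\xi,f)$ be any cycle. After a homotopy, $f$ is smooth. For every large $m$ of the right parity there is a neat embedding $i:W\to H^m$, and then $e=(f,i):W\to M\times H^m$ is also a neat embedding. Lemma \ref{push} gives $(W,\xi,f)\sim\sigma_m(\xi\otimes[e!])$. So any two classes of the same parity lie in the image of a single $\sigma_m$. Since $\lambda\sigma_m$ is injective, so is $\lambda$.
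\end{proof}

\section{The analytic index via a homotopy}\label{ana}
We first recall the analytic index and compare three Dirac operators modulo compact operators. The index theorem follows in the second subsection. For operators, $\equiv$ means equality modulo compact operators, and $\phi_*T=T\otimes_\phi1$.

\subsection{Dirac operators on cylindrical ends}
Let $W$ be a compact ${\rm spin^c}$-manifold of parity $n$. \emph{Bundle data} $(E,F,\alpha)$ on $W$ consist of a smooth bundle $E\to W$ of finitely generated projective Hilbert $B_2$-modules, a similar bundle $F\to\partial W$ of $B_1$-modules, and an isomorphism $\alpha:E|_{\partial W}\cong F\otimes_\phi B_2$. The compatible pairs of sections form a projective $\cA(W)$-module, whose class we call $\xi$. Every element of $K_0(\cA(W))$ is a difference of two such classes.

Choose metrics and connections which are compatible with $\alpha$ and of product type near $\partial W$, and extend them to $\hat W$. Let $\Sigma$ be the spinor bundle. The collar and the cylinder together form $\partial W\times(-\varepsilon,\infty)$, with coordinate $u$; thus $x=\max(u,0)$. There the twisted Dirac operator is $D_E=c(du)(\partial_u-\phi_*D_{\partial W,F})$.

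A \emph{trivializing operator} is a bounded self-adjoint operator $A$ on the Hilbert $B_1$-module of $F$-valued $L^2$-spinors on $\partial W$, odd if $\partial W$ is even-dimensional, such that $D_{\partial W,F}+A$ is invertible. It acts on $\Sigma\otimes F$ by the same convention as $D_{\partial W,F}$. Fix such an $A$, and a smooth cut-off $\chi(u)$ which vanishes near $-\varepsilon$ and equals $1$ for $u\geq0$. Consider
\begin{align*}
D_1&=c(du)(\partial_u-D_{\partial W,F}-A)&&\text{on }\cE_1=L^2(\partial W\times\R;\Sigma\otimes F),\\
D_2&=D_E-c(du)\,\chi\,\phi_*A&&\text{on }\cE_2=L^2(\hat W;\Sigma\otimes E).
\end{align*}
Here $\cE_j$ is a Hilbert $B_j$-module, graded when $n$ is even.

Both are bounded self-adjoint perturbations of twisted Dirac operators on complete manifolds. Such an operator $D$ is regular and self-adjoint, with the compactly supported smooth sections as a core \cite[Theorem 2.3]{HPS}. By the Rellich lemma \cite{MF}, $g(D)b$ is compact for $g\in C_0(\R)$ and every compactly supported continuous function $b$ on the manifold.

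For $e$ in the core of $D_1$, integration by parts gives
$$\langle D_1e,D_1e\rangle=\langle\partial_ue,\partial_ue\rangle+\langle(D_{\partial W,F}+A)e,(D_{\partial W,F}+A)e\rangle,$$
so $D_1$ is invertible. Fix an odd continuous function $\nu:\R\to[-1,1]$ which equals the sign function outside a bounded interval disjoint from the spectrum of $D_1$. Put $T_j=\nu(D_j)$. Then $T_1^2=1$. Also $T_2^2\equiv1$, as the proof of Lemma \ref{compare} will confirm.

\begin{define}
The higher Atiyah-Patodi-Singer index is $\ind(D_2)=[(\cE_2,T_2)]\in KK^n(\C,B_2)$. The \emph{analytic index} of $(W,(E,F,\alpha),f)$ is
$$\ind_{ana}(W,(E,F,\alpha),f)=r_*\ind(D_2)\in K_{n+1}(C_\phi).$$
\end{define}

In \cite{Dee2} this description is used interchangeably with the one by boundary conditions. Every spectral section $P$ of $D_{\partial W,F}$ is the positive spectral projection of $D_{\partial W,F}+A$ for some trivializing operator $A$ \cite{MP,LP}, and the boundary value problem given by $\phi_*P$ has index $\ind(D_2)$ \cite[Proposition 2.1]{Wahl}.

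\begin{lemma}\label{local}
Let $D$ and $D'$ be regular self-adjoint operators on Hilbert $B$-modules, and let $b$ be an adjointable operator taking a core of $D'$ into the domain of $D$. Suppose that $R=Db-bD'$ extends to an adjointable operator and that $(D+i)^{-1}R$ is compact. Then $g(D)b\equiv b\,g(D')$ for all $g\in C[-\infty,\infty]$.
\end{lemma}
\begin{proof}
For $s\geq1$, the operator
$$(D\pm is)^{-1}b-b(D'\pm is)^{-1}=-(D\pm is)^{-1}R\,(D'\pm is)^{-1}$$
is compact, of norm at most $\|R\|s^{-2}$. We have
$$\arctan y=\tfrac12\int_1^\infty\big((y+is)^{-1}+(y-is)^{-1}\big)\,ds,$$
and the integral converges strongly when $y$ is replaced by $D$ or $D'$. So $\arctan(D)b-b\arctan(D')$ is a norm convergent integral of compact operators. The functions $g$ satisfying the conclusion form a closed unital algebra, and $\arctan$ generates $C[-\infty,\infty]$.
\end{proof}

For our Dirac operators, the Rellich lemma supplies the compactness hypothesis whenever $R$ is adjointable and compactly supported.

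Next we place both operators on a trivial bundle. Take smooth isometric embeddings $v_1$ of $F\to\partial W$ and $v_2$ of $E\to\hat W$ into trivial bundles, and replace them by
$$v_1\oplus0\qquad\text{and}\qquad\sin(\tfrac\pi2\chi)\,\phi_*v_1\oplus\cos(\tfrac\pi2\chi)\,v_2 .$$
Now $F\subseteq\partial W\times B_1^N$ and $E\subseteq\hat W\times B_2^N$, and for $u\geq0$ the second inclusion is induced by the first. The range projections form a projection $p=(p_2,p_1)\in M_N(\cA(W))$ with $[p]=\xi$. We regard both $p_j$ as functions on $\hat W$ which are constant along the cylinder, with $p_1=0$ on $W^\circ$.

Let $L=L^2(\hat W;\Sigma)^N$, let $D_0$ be the untwisted Dirac operator on $L$, and put $T_0=\nu(D_0)$. These operators also act on $L\otimes B_j$ and on $L\otimes C_\phi$. If $Q$ is the characteristic function of $\{u\geq0\}$, then
$$p_1(L\otimes B_1)=Q\cE_1,\qquad p_2(L\otimes B_2)=\cE_2 .$$
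Extend $QT_1Q$ and $T_2$ by zero to self-adjoint operators $G_1$ on $L\otimes B_1$ and $G_2$ on $L\otimes B_2$. Thus $G_j=p_jG_jp_j$. Finally, let $\rho=\min(x,2):\hat W\to[0,2]$.

\begin{lemma}\label{compare}
Let $a=k\circ\rho$ with $k\in C[0,2]$. Let $j\in\{1,2\}$, and if $j=1$ assume that $k(0)=0$. Then:
\begin{enumerate}
\item $[G_j,a]\equiv0$ and $aG_j^2\equiv ap_j$;
\item if $k(0)=0$, then $a\,\phi_*G_1\equiv aG_2$;
\item if $k(2)=0$, then $aG_j\equiv ap_jT_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By uniform approximation we may assume that $k$ is smooth and constant near each endpoint. Then $a$ is smooth, $da$ has compact support, and $a$ commutes with $A$. We also view $a$ as a function on $\partial W\times\R$, constant for $u\le0$. Since $[D_j,a]=c(da)$, Lemma \ref{local} gives $[T_j,a]\equiv0$.

Suppose that $k(0)=0$. Then $aQ=a$, so on $\cE_1$ we have $aQT_1Q\equiv aT_1\equiv T_1a\equiv QT_1Qa$. Together with $T_1^2=1$, this proves (1) for $j=1$. Multiplication by $a$ also maps $\cE_1\otimes_\phi B_2$ to $\cE_2$, and $D_2a-a\,\phi_*D_1=c(da)$. By Lemma \ref{local},
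$$g(D_2)\,a\equiv a\,\phi_*g(D_1)\qquad\text{for all }g\in C[-\infty,\infty].$$
Taking $g=\nu$ proves (2). Taking $g=\nu^2-1$, with a function $k$ such that $k(0)=0$ and $k(2)=1$, gives $(T_2^2-1)a\equiv0$. For this $k$ the function $1-a$ has compact support, so $(T_2^2-1)(1-a)\equiv0$ by the Rellich lemma. Hence $T_2^2\equiv1$, which proves (1) for $j=2$.

If $k(2)=0$, then $ap_j:L\otimes B_j\to\cE_j$ is a smooth, compactly supported bundle map commuting with Clifford multiplication. So $D_jap_j-ap_jD_0$ is adjointable and compactly supported. Lemma \ref{local} gives $T_jap_j\equiv ap_jT_0$, and (3) follows using (1).
\end{proof}

\subsection{The index theorem}
No hypothesis on $\phi_*$ is made in the next proposition.

\begin{prop}\label{homotopy}
For all bundle data on $W$ and every choice of metrics, connections and trivializing operator,
$$\ind(D_2)\otimes[r]=\xi\otimes[W]_\phi\quad\text{in }KK^n(S,C_\phi).$$
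\end{prop}
\begin{proof}
A bounded norm continuous family of adjointable operators on $L\otimes B_2$, indexed by $t\geq0$, together with a lift to $L\otimes B_1$ at $t=0$, defines an adjointable operator on $L\otimes C_\phi$. This operator is compact if the lift and all members of the family are compact and the family vanishes for large $t$. In this way define
$$G(t)=\begin{cases}(1-t)\,\phi_*G_1+t\,G_2,&0\le t\le1,\\ G_2,&t\geq1,\end{cases}\qquad\text{with lift }G_1,$$
and, for $h\in S$ and $s\in[0,1]$,
$$\omega_s(h)(t)=h(t+s\rho)\,p_2,\qquad\text{with lift }h(s\rho)\,p_1 .$$
The latter is a lift because $h(s\rho)$ vanishes on $W$. Each $\omega_s$ is a representation of $S$. The operator $\omega_s(h)(t)$ is norm continuous in $(s,t)$ and vanishes for $t\geq2$.

Apply Lemma \ref{compare} to $k(y)=h(t+sy)$, noting that $k(0)=0$ when $t\le1$. By part (2), $\omega_s(h)(t)\,(G(t)-G_2)\equiv0$ for every $t$. By taking adjoints, the same holds with the factors reversed. Part (1) then shows that $[G,\omega_s(h)]$ and $\omega_s(h)(G^2-1)$ are compact for every $t$, and that their lifts are compact. Hence
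$$(L\otimes C_\phi,\ \omega_s,\ G),\qquad s\in[0,1],$$
is a homotopy of Kasparov $(S,C_\phi)$-modules of parity $n$. It remains to identify its ends.

At $s=0$ we have $\omega_0(h)=h(t)p_2$. The essential submodule of this representation is $S\otimes\cE_2$. It is supported in $1<t<2$, so $G$ preserves it and acts on it as $1\otimes T_2$. Passing to this submodule does not change the class, which is therefore $\ind(D_2)\otimes[r]$.

At $s=1$ we have $h(t+\rho)=h(t+x)$, so $\omega_1(h)=\kappa_W(h\otimes p)$. Now $k(2)=h(t+2)=0$ for every $t$. By parts (2) and (3) of Lemma \ref{compare}, $\omega_1(h)(G-T_0)$ is compact, so we may replace $G$ by $T_0$. The resulting module is the pull-back of the Dirac class $[\hat W]\times1_{C_\phi}$ along $h\mapsto\kappa_W(h\otimes p)$. Its class is $[p]\otimes[\kappa_W]\otimes[\hat W]=\xi\otimes[W]_\phi$.
\end{proof}

\begin{remark}\label{exist}
Injectivity of $\phi_*$ serves only to make the analytic index available for every cycle. By (D2),
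$$\phi_*\ind(D_{\partial W,F})=[E|_{\partial W}]\otimes[\partial W]=0,$$
so injectivity gives $\ind(D_{\partial W,F})=0$. As in \cite{Dee2}, one then invokes the existence theorem \cite[Theorem 3]{LP}: a twisted Dirac operator on a closed manifold whose index vanishes has a spectral section, and hence a trivializing operator.

To meet the fullness requirement of that theorem, one may first have to add copies of the trivial data $(B_2,B_1,{\rm id})$. This does not change the class of the cycle. Indeed, a cycle with trivial data is the boundary of $W\times[0,1]$ with regular domain $W\times\{0\}$, and $\lambda$ is injective and additive in $\xi$. The same two properties of $\lambda$ show that cycles with bundle data generate $K_*(X;\phi)$.
\end{remark}

\begin{theorem}\label{index}
Let $\phi_*:K_*(B_1)\to K_*(B_2)$ be injective. Then the analytic index is independent of all choices, defines a homomorphism $K_*(X;\phi)\to K_{*+1}(C_\phi)$, and satisfies
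$$\ind_{ana}=\ind_{top}.$$
When $X$ is a point, it is an isomorphism.
\end{theorem}
\begin{proof}
Take a cycle with bundle data and any choices defining its analytic index. By \eqref{psir}, Proposition \ref{homotopy} and \eqref{formula},
$$\Psi\big(r_*\ind(D_2)\big)=\ind(D_2)\otimes[r]=\xi\otimes[W]_\phi=\Psi\big(\ind_{top}(W,\xi,f)\big).$$
Since $\Psi$ is injective, the two indices of the cycle agree. Such cycles generate $K_*(X;\phi)$ by Remark \ref{exist}. The remaining assertions hold for $\ind_{top}$ by Theorem \ref{iso}, and so they hold for $\ind_{ana}$.
\end{proof}

\end{document}
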